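\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Alt}{\operatorname{Alt}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The Constant in the Tail Asymptotics of the Brownian Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
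The signature of a path collects its iterated integrals of all orders. Boedihardjo and Geng showed that the normalized tail of the signature of $d$-dimensional Brownian motion over $[s,t]$ equals $\kappa(t-s)$ for a deterministic constant $\kappa$, and that $(d-1)/2\le\kappa\le d^{2}$ for the projective norms over $l^{p}$, $1\le p\le2$. We determine $\kappa$ up to an absolute factor, in every dimension and for all reasonable tensor norms. It is comparable to $\sigma^{2}/\log(1+\sigma^{2}/\alpha)$, where $\sigma^{2}=\E\|B_{1}\|^{2}$ and $\alpha$ is the expected norm of the L\'evy area. This formula is asymptotically exact when $\alpha/\sigma^{2}$ tends to zero or to infinity. For the Euclidean projective norm we prove that $\kappa$ exceeds $\pi^{-1}d\log d$ by a term of exact order $d\sqrt{\log d}$ as $d\to\infty$.
\end{abstract}

\section{Introduction}

\subsection{Linear equations and the tail of the signature}

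Picard iteration expresses the solution of a linear equation $\dd Y_{t}=\sum_{i}A_{i}Y_{t}\,\dd\gamma_{t}^{i}$ as a series in the iterated integrals
\[
g^{n}=\int_{0<t_{1}<\cdots<t_{n}<T}\dd\gamma_{t_{1}}\otimes\cdots\otimes\dd\gamma_{t_{n}}
\]
of the driving path. The sequence $g=(1,g^{1},g^{2},\ldots)$ is the \textit{signature} of $\gamma$. Its rate of decay bounds the growth of all such solutions at once. Since the signature determines the path up to tree-like pieces \cite{HL10,BGLY16}, one would like to identify this rate in terms of the path.

For sufficiently regular paths, Hambly and Lyons \cite{HL10} proved that $(n!\|g^{n}\|)^{1/n}$ converges to the length. See \cite{BG23} for planar paths and the recent preprint \cite{Med26} for general tree-reduced paths of bounded variation. For a $p$-rough path, Lyons' estimate \cite{Lyons98} suggests replacing $n!$ by $(n/p)!$. For pure rough paths, the resulting quantity is the local $p$-variation. This was conjectured and partly proved by Boedihardjo, Geng and Souris \cite{BGS20}, and proved by Li and Gao \cite{LG26}.

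The case of a Brownian motion $B$ in $\R^{d}$, $d\ge2$, was studied by Boedihardjo and Geng \cite{BG19}. Let $\B_{s,t}^{n}$ be the $n$-th iterated Stratonovich integral of $B$ over $[s,t]$, and set
\[
\widetilde{L}_{s,t}\triangleq\limsup_{n\to\infty}\left(\left(\frac{n}{2}\right)!\,\|\B_{s,t}^{n}\|\right)^{\frac{2}{n}}.
\]
Their main theorem says that, for admissible tensor norms giving norm one to the basis vectors, almost surely $\widetilde{L}_{s,t}=\kappa(t-s)$ for all $s<t$, with a deterministic $\kappa=\kappa_{d}\le d^{2}$. For the projective norms over $l^{p}$ with $1\le p\le2$, it also gives a lower bound, so that
\begin{equation}
\frac{d-1}{2}\le\kappa_{d}\le d^{2}.\label{eq:BG}
\end{equation}
They asked for the value of $\kappa_{d}$ and for its probabilistic meaning, and they expected a link with some quadratic variation of the Brownian rough path. Gb\'ur \cite{Gbur23} later treated one-dimensional It\^o signatures, bounded the It\^o analogue of $\kappa_{d}$ from above in the Hilbert--Schmidt norm, and estimated $\kappa_{2}$ numerically. As far as we know, even the order of growth of $\kappa_{d}$ in (\ref{eq:BG}) has remained open.

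\subsection{Main results}

Let $\A_{s,t}$ be the L\'evy area, that is, the antisymmetric part of $\B_{s,t}^{2}$. Define
\begin{equation}
\sigma^{2}\triangleq\E\|B_{1}\|^{2},\qquad\alpha\triangleq\E\|\A_{0,1}\|,\qquad\Lambda\triangleq\frac{\sigma^{2}}{\log(1+\sigma^{2}/\alpha)}.\label{eq:Lambda}
\end{equation}
The first two numbers are the quadratic variations of the two components of the Brownian rough path: along partitions of $[0,1]$ with vanishing mesh, $\sum\|B_{t_{i}}-B_{t_{i-1}}\|^{2}\to\sigma^{2}$ and $\sum\|\A_{t_{i-1},t_{i}}\|\to\alpha$ in probability. The third is the logarithmic mean of $\alpha$ and $\alpha+\sigma^{2}$. In particular,
\begin{equation}
\alpha\le\Lambda\le\alpha+\sigma^{2}/2.\label{eq:logmean}
\end{equation}

Our first result holds for all reasonable tensor norms (Definition \ref{def:norms}). These include the projective, injective and Hilbert--Schmidt norms.

\begin{thm}\label{thm:main}
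There is a bounded function $\omega:(0,\infty)\to[1,\infty)$, with $\omega(r)\to1$ both as $r\to0$ and as $r\to\infty$, such that the following holds for every $d\ge2$, every norm on $\R^{d}$ and every reasonable family of tensor norms.

(1) (upper estimate) $\kappa\le\omega(\alpha/\sigma^{2})\,\Lambda$.

(2) (lower estimate) $\kappa\ge\Lambda/\omega(\alpha/\sigma^{2})$.
\end{thm}

Our second result closes the gap in (\ref{eq:BG}) and covers all $p$.

\begin{thm}\label{thm:lp}
Let $B$ be a standard Brownian motion. Equip $\R^{d}$ with the $l^{p}$-norm and its tensor powers with the projective norms.

(1) For all $d\ge2$, with constants depending only on $p$,
\[
\kappa_{d}\asymp\begin{cases}
d^{2}, & p=1,\\
d^{2/p}\log d, & 1<p\le\infty.
\end{cases}
\]

(2) For $p=2$ there are absolute constants $c,C>0$ such that, for all sufficiently large $d$,
\[
\frac{d\log d}{\pi}+c\,d\sqrt{\log d}\le\kappa_{d}\le\frac{d\log d}{\pi}+C\,d\sqrt{\log d}.
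\]
\end{thm}

Thus the upper bound in (\ref{eq:BG}) has the right order only for $p=1$, and the lower bound never does. In the Euclidean case $\sigma^{2}=d$, while $\alpha$ and $\E\|\B_{0,1}^{2}\|$ both equal $\pi^{-1}d\log d+O(d)$. So the link with quadratic variation holds to leading order, and it is the variation of the area that matters. The second term shows that no fixed linear combination of these three quantities equals $\kappa_{d}$ for all $d$. We do not obtain a closed formula for $\kappa_{d}$ in a fixed dimension.

The proofs treat $\kappa$ as the exponential growth rate of the signature in a Banach algebra. For lower bounds, we show that multiplying an \textit{arbitrary} tensor series by an independent Brownian signature increases its largest component by a definite factor. The functionals that detect this increase depend on the sample path. They take the place of the fixed hyperbolic development used in \cite{BG19}.

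Section 2 fixes notation and recalls the tools we need. Sections 3 and 4 prove the two parts of Theorem \ref{thm:main}. Section 5 proves Theorem \ref{thm:lp}, and Section 6 discusses consequences and open problems.

\section{Notions from rough path theory and Gaussian analysis}

Let $V=\R^{d}$ carry an arbitrary norm. The letters $c,C$ denote positive constants, which are absolute unless stated otherwise.

\begin{defn}\label{def:norms}
A family of norms on the spaces $V^{\otimes n}$, extending the norm of $V$, is \textit{admissible} if $\|a\otimes b\|\le\|a\|\|b\|$ for all homogeneous tensors $a,b$ and permutations of the factors are isometries. It is \textit{reasonable} if the dual norms also satisfy $\|\phi\otimes\psi\|\le\|\phi\|\|\psi\|$.
\end{defn}

These are the classes used in \cite{BG19} and in \cite{BGS20,LG26} respectively. For reasonable norms, duality shows that applying a functional of norm at most one to some of the factors of a tensor does not increase its norm. The largest reasonable norm is the \textit{projective} norm, whose unit ball is the convex hull of the products of unit vectors. The smallest is the \textit{injective} norm $\sup|(f_{1}\otimes\cdots\otimes f_{n})(a)|$, where the $f_{i}$ range over the unit ball of $V^{*}$. A \textit{norming functional} for $a$ is a functional $\phi$ of norm one with $\phi(a)=\|a\|$.

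For a tensor series $g=(g^{0},g^{1},\ldots)$, put
\[
\|g\|\triangleq\sum_{n\ge0}\|g^{n}\|,\qquad|g|\triangleq\sup_{n\ge0}\|g^{n}\|.
\]
The series with $\|g\|<\infty$ form a Banach algebra $\T$. We write its product as $gh$, and note that $|gh|\le|g|\,\|h\|$. The part of $g$ of degree at least three is denoted by $g^{\ge3}$. We set $[x,y]=x\otimes y-y\otimes x$ and $\Alt(x\otimes y)=\frac{1}{2}[x,y]$.

Since the norm on $V$ is arbitrary, we may allow $B$ to have any non-degenerate covariance. Let $\B_{s,t}$ be its signature, and abbreviate $\B_{t}=\B_{0,t}$ and $\A_{t}=\A_{0,t}$. We use the following standard facts (c.f. \cite{FV10}).
\begin{itemize}
\item Chen's identity $\B_{s,u}\B_{u,t}=\B_{s,t}$ holds, and the two factors are independent.
\item The sequence $(\B_{s,s+t}^{n})_{n}$ has the law of $(t^{n/2}\B_{1}^{n})_{n}$.
\item The symmetrization of $\B_{t}^{n}$ is $B_{t}^{\otimes n}/n!$. In particular $\B_{t}^{2}=\frac{1}{2}B_{t}^{\otimes2}+\A_{t}$.
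\item The $n$-th component of $\B_{t}^{-1}$ is $(-1)^{n}\B_{t}^{n}$ with its factors reversed. Hence $\|\B_{t}^{-1}\|=\|\B_{t}\|$.
\item By time reversal, $(B_{t},-\A_{t})$ has the law of $(B_{t},\A_{t})$.
\end{itemize}
Multiplying $B$ by $\lambda$ multiplies $\kappa,\sigma^{2},\alpha$ and $\Lambda$ by $\lambda^{2}$, which allows one normalization in each proof. Limits such as $\alpha/\sigma^{2}\to0$ are taken along arbitrary sequences of dimensions, norms and covariances.

A random element of a finite dimensional normed space is a \textit{Gaussian polynomial of degree at most $m$} if it is an $L^{1}$-limit of polynomials of degree at most $m$ in finitely many variables from a given Gaussian family. The next result is \cite[Theorems 7 and 8]{CW01}, which are stated for Banach space valued polynomials and pass to such limits.

\begin{thm}
If $F\ne0$ is a Gaussian polynomial of degree at most $m$, then for $q\ge1$ and $\eta>0$,
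\begin{align}
(\E\|F\|^{q})^{1/q} & \le C_{m,q}\,\E\|F\|,\label{eq:moments}\\
\Pb\left(\|F\|\le\eta\,\E\|F\|\right) & \le Cm\,\eta^{1/m}.\label{eq:CW}
\end{align}
The constants do not depend on the normed space.
\end{thm}

We also need a known fact about the truncated variation of Brownian motion (c.f. \cite{LM13,Milos13}). We include its short proof.

\begin{lem}\label{lem:reflection}
Let $X$ be a standard real Brownian motion and $b>0$. There is an increasing process $U^{b}$, starting at zero, such that $U_{T}^{b}\in L^{2}$ has the law of $bU_{T/b^{2}}^{1}$ and
\[
\frac{T}{b}-\frac{b}{4}\le\E U_{T}^{b}\le\frac{T}{b},\qquad|X_{t}-X_{s}|\le U_{t}^{b}-U_{s}^{b}+b\quad(s<t).
\]
Moreover, some partition of $[0,T]$ satisfies $\sum_{i}(|X_{t_{i}}-X_{t_{i-1}}|-b)\ge U_{T}^{b}-2b$.
\end{lem}

\begin{proof}
Let $Z=X-Y$ be the Skorokhod reflection of $X$ in $[-b/2,b/2]$. Thus $Y$ increases only when $Z=b/2$ and decreases only when $Z=-b/2$. Let $U^{b}$ be the total variation of $Y$. The scaling property and the increment bound are immediate. It\^o's formula gives $bU_{T}^{b}=T+2\int_{0}^{T}Z\,\dd X-Z_{T}^{2}$, which proves the moment statements.

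The visits of $Z$ to the boundary during $[0,T]$ form finitely many runs, alternating between the two endpoints. Take $0$, $T$ and the last time of each run as partition points. Then $Y$ is monotone on each interval and constant after the last run. Between the ends of consecutive runs, $|\Delta X|=|\Delta Y|+b$. On the first and last intervals, $|\Delta X|\ge|\Delta Y|$.
\end{proof}

\section{First part of Theorem \ref{thm:main}: the upper estimate}

\subsection{A dimension-free moment bound}

In this subsection the norms are only assumed to be admissible. Halving the time interval, as in dyadic proofs of Lyons' extension theorem, controls every level by the first two.

\begin{lem}\label{lem:short}
Suppose that $\sigma^{2}+\alpha\le1$.

(1) For $t\le1/144$,
\[
\E\|\B_{t}\|\le e^{\alpha t}+2\sigma\sqrt{t},\qquad\E\|\B_{t}^{\ge3}\|\le\min\{12t^{3/2},\ t^{2}+2\sigma\sqrt{t}\}.
\]

(2) Suppose that $B=vX+W$, where $v\in V$, $X$ is a standard real Brownian motion and $W$ is an independent Brownian motion in a subspace. Then the numbers $d_{n}\triangleq\E\|\B_{1}^{n}-(vX_{1})^{\otimes n}/n!\|$ satisfy $d_{n}\le6^{n-1}\max(d_{1},d_{2})$.
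\end{lem}

\begin{proof}
Let $a_{n}=\E\|\B_{1}^{n}\|$, so that $a_{1}\le\sigma$ and $a_{2}\le\alpha+\sigma^{2}/2$. Chen's identity on $[0,2]$, independence and scaling give
\begin{equation}
(2^{n/2}-2)a_{n}\le\sum_{k=1}^{n-1}a_{k}a_{n-k}.\label{eq:recursion}
\end{equation}
For $n\ge3$ we have $n-1\le3(2^{n/2}-2)$. Hence $a_{n}\le3^{n-1}$ for $n\ge1$, by induction. A second induction shows that a nonnegative sequence with
\begin{equation}
(2^{n/2}-2)e_{n}\le2\sum_{k=1}^{n-1}3^{n-k-1}e_{k}\qquad(n\ge3)\label{eq:linear}
\end{equation}
satisfies $e_{n}\le6^{n-1}\max(e_{1},e_{2})$.

The Taylor coefficients $b_{n}\le1$ of $\exp(\alpha x^{2})$ satisfy (\ref{eq:recursion}) with equality. Therefore $e_{n}=(a_{n}-b_{n})^{+}$ satisfies (\ref{eq:linear}), and $a_{n}\le b_{n}+6^{n-1}\sigma$. Summing the two bounds on $a_{n}$ against $t^{n/2}$ proves (1).

For (2), note that $\|v\|\le\sigma\le1$ and
\[
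\B_{0,2}-e^{vX_{2}}=(\B_{0,1}-e^{vX_{1}})\B_{1,2}+e^{vX_{1}}(\B_{1,2}-e^{v(X_{2}-X_{1})}).
\]
Taking expected norms at level $n$ shows that $d_{n}$ satisfies (\ref{eq:linear}).
\end{proof}

Normalize $\sigma^{2}+\alpha=1$, cut $[0,t]$ into at most $144t+1$ intervals of length at most $1/144$, and apply part (1) to each. After undoing the normalization we get, for all $t\ge0$,
\begin{equation}
\E\|\B_{t}\|\le2e^{\bar{\kappa}t},\qquad\bar{\kappa}\triangleq\alpha+24\sigma\sqrt{\alpha+\sigma^{2}}.\label{eq:annealed}
\end{equation}

It is convenient to describe $\kappa$ as a growth rate. The argument combines the dilation and the law of large numbers used in \cite{BG19}. It needs no normalization of the basis vectors.

\begin{prop}\label{prop:growth}
For each $s<t$, almost surely $\widetilde{L}_{s,t}=\kappa(t-s)$, where
\[
\kappa=\lim_{T\to\infty}\frac{1}{T}\E\log\|\B_{T}\|\le\bar{\kappa}.
\]
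\end{prop}

\begin{proof}
By subadditivity and (\ref{eq:annealed}), the limit exists and is at most $\bar{\kappa}$. Call it $\kappa$. By scaling we may take $[s,t]=[0,1]$. Let $M(\lambda)=\sum_{n}\lambda^{n}\|\B_{1}^{n}\|$, which has the law of $\|\B_{\lambda^{2}}\|$. The formula for the type of an entire function \cite[Lecture 1]{Levin96} and Stirling's formula give
\[
\limsup_{\lambda\to\infty}\lambda^{-2}\log M(\lambda)=\frac{1}{2e}\limsup_{n\to\infty}n\|\B_{1}^{n}\|^{2/n}=\widetilde{L}_{0,1}.
\]
Fix $T$ and put $Y_{N}=(NT)^{-1}\log M(\sqrt{NT})\ge0$. Since $M$ is increasing, $\widetilde{L}_{0,1}=\limsup_{N}Y_{N}$. By Chen's identity, $Y_{N}$ is at most an average of $N$ independent copies of $T^{-1}\log\|\B_{T}\|$, which has moments of all orders. A fourth moment bound and the Borel--Cantelli lemma give $\widetilde{L}_{0,1}\le T^{-1}\E\log\|\B_{T}\|$. Hence $\widetilde{L}_{0,1}\le\kappa$ almost surely. The $Y_{N}$ are bounded in $L^{2}$, so the reverse Fatou lemma gives $\E\widetilde{L}_{0,1}\ge\lim\E Y_{N}=\kappa$.
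\end{proof}

\subsection{The case of small area}

From now on the norms are reasonable. Define
\[
\sigma_{*}^{2}\triangleq\sup\{\E f(B_{1})^{2}:\ f\in V^{*},\ \|f\|\le1\}.
\]
In this subsection we normalize $\sigma_{*}=1$ and fix an $f$ attaining the supremum. Put
\begin{equation}
X=f(B),\qquad v=\E[X_{1}B_{1}],\qquad W=B-vX.\label{eq:split}
\end{equation}
Then $X$ is a standard Brownian motion, and $W$ is an independent Brownian motion in $\ker f$. We have $f(v)=1$, and $\|v\|=1$ by the Cauchy--Schwarz inequality. Let $Px=f(x)v$ and $Q=I-P$. Applying $P$ to one factor of a tensor does not increase its norm. If $\A^{W}$ denotes the area of $W$, then
\begin{equation}
\A_{t}=\A_{t}^{W}+[v,y_{t}],\qquad y_{t}\triangleq\frac{1}{2}\int_{0}^{t}(X\,\dd W-W\,\dd X)\in\ker f.\label{eq:area split}
\end{equation}

The next lemma says that a Brownian motion with small area is almost one dimensional.

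\begin{lem}\label{lem:degenerate}
We have $\E\|W_{1}\|+\E\|\A_{1}^{W}\|\le C\alpha$. If $\alpha/\sigma^{2}\to0$, then $\sigma\to1$ and $\alpha\to0$. In that case $\Lambda\sim1/\Gamma$, where $\Gamma\triangleq\log(1/\alpha)$.
\end{lem}

\begin{proof}
Since $y_{1}=(f\otimes I)\A_{1}$, we have $\E\|y_{1}\|\le\alpha$, and so $\E\|\A_{1}^{W}\|\le3\alpha$. Given $X$, the vector $y_{1}=\int_{0}^{1}(X_{s}-X_{1}/2)\,\dd W_{s}$ has the law of $\|X-X_{1}/2\|_{L^{2}[0,1]}W_{1}$. Hence $\E\|W_{1}\|\le C\alpha$.

Let $\xi=B_{1}$, $\xi'=B_{2}-B_{1}$ and $a_{1}=\E\|\xi\|$. From $\A_{0,2}=\A_{0,1}+\A_{1,2}+\frac{1}{2}[\xi,\xi']$ we get $\E\|[\xi,\xi']\|\le8\alpha$. Applying a norming functional for $\xi$ to the first factor of $[\xi,\xi']$ gives $8\alpha\ge a_{1}(a_{1}-1)$. By (\ref{eq:moments}), $a_{1}\ge c\sigma$. If $\alpha/\sigma^{2}\to0$, it follows that $\sigma$ stays bounded. Hence $\alpha\to0$, and $1\le\sigma\le1+C\E\|W_{1}\|\to1$.
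\end{proof}

For $J\subset\{1,\ldots,n\}$, let $\pi_{J}$ act on $V^{\otimes n}$ by $Q$ on the factors in $J$ and by $P$ on the others. For $z\ge1$ define
\[
\|a\|_{(z)}\triangleq\sum_{J}z^{|J|}\|\pi_{J}a\|.
\]
These norms are admissible and dominate the original ones. Only $z=1$ is needed here. Large $z$ will be used in Section \ref{subsec:small lower}.

Put $D_{t}=\B_{t}-e^{vX_{t}}$, and suppose that $z^{2}\alpha\le c$ for a small absolute constant $c$. We have $D_{1}^{1}=W_{1}$ and
\[
D_{1}^{2}=v\otimes\int_{0}^{1}X\,\dd W+\int_{0}^{1}W\,\dd X\otimes v+\tfrac{1}{2}W_{1}^{\otimes2}+\A_{1}^{W}.
\]
By Lemma \ref{lem:degenerate} and (\ref{eq:moments}), both have expected $(z)$-norm at most $Cz^{2}\alpha$. In particular Lemma \ref{lem:short} applies to $B/2$ with the norms $\|\cdot\|_{(z)}$. It yields
\begin{equation}
\E\|D_{t}^{n}\|_{(z)}\le Cz^{2}\alpha\,(12\sqrt{t})^{n}.\label{eq:D}
\end{equation}

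\begin{prop}\label{prop:small upper}
Let $z^{2}\alpha\le c$, $b>0$ and $T\ge1$. There is a random variable $\Xi\ge1$ such that
\begin{equation}
\|\B_{T}\|_{(z)}\le\Xi\exp(b+U_{T}^{b}),\qquad\E\,\Xi\le\exp(CTe^{b}z^{2}\alpha).\label{eq:pathwise}
\end{equation}
Consequently $\limsup\kappa/\Lambda\le1$ as $\alpha/\sigma^{2}\to0$.
\end{prop}

\begin{proof}
Cut $[0,T]$ into $\lceil576T\rceil$ equal intervals. Write the signature over the $i$-th one as $e^{v\Delta_{i}X}+D_{(i)}$. By (\ref{eq:D}), $\E\|D_{(i)}\|_{(z)}\le Cz^{2}\alpha$. Now expand the product of these signatures. In a term with $k$ factors $D_{(i)}$, the exponentials merge into at most $k+1$ factors $e^{v(X_{t}-X_{s})}$ over disjoint intervals. By Lemma \ref{lem:reflection}, the product of their norms is at most $\exp(U_{T}^{b}+(k+1)b)$. Summing over all terms proves (\ref{eq:pathwise}) with $\Xi=\prod_{i}(1+e^{b}\|D_{(i)}\|_{(z)})$.

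With $z=1$, Proposition \ref{prop:growth} now gives $\kappa\le1/b+Ce^{b}\alpha$. The choice $b=\Gamma-2\log\Gamma$ gives $\kappa\le(1+o(1))/\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
By (\ref{eq:logmean}) and Proposition \ref{prop:growth}, $\kappa/\Lambda\le\bar{\kappa}/\alpha$. This is bounded when $\alpha/\sigma^{2}$ is bounded away from zero, and it tends to one as $\alpha/\sigma^{2}\to\infty$. Proposition \ref{prop:small upper} covers small $\alpha/\sigma^{2}$.
\end{proof}

\section{Second part of Theorem \ref{thm:main}: the lower estimate}

All of our lower bounds rest on the following reduction to a single time interval.

\begin{lem}\label{lem:step}
Let $T>0$, and let $g$ range over the elements of $\T$ with $|g|=1$. Then
\[
\bigl|\log|g\B_{T}|\bigr|\le\log\|\B_{T}\|\qquad\text{and}\qquad\kappa T\ge\inf_{g}\E\log|g\B_{T}|.
\]
In particular, if $y\ge0$ and $\Pb(\log|g\B_{T}|<y)\le\delta$ for all such $g$, then
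\begin{equation}
\kappa T\ge(1-\delta)y-C\sqrt{\delta}\,(1+\bar{\kappa}T).\label{eq:step}
\end{equation}
\end{lem}

\begin{proof}
The first inequality follows from $|gh|\le|g|\|h\|$ and $\|\B_{T}^{-1}\|=\|\B_{T}\|$. By independence of increments, each difference $\log|\B_{(k+1)T}|-\log|\B_{kT}|$ has expectation at least the stated infimum. Sum over $k$ and use Proposition \ref{prop:growth}. Finally, (\ref{eq:annealed}) shows that $\log\|\B_{T}\|$ has $L^{2}$-norm at most $C(1+\bar{\kappa}T)$. So (\ref{eq:step}) follows from the Cauchy--Schwarz inequality.
\end{proof}

Given $g$ with $|g|=1$, we always choose a level $a$ with $\|g^{a}\|=1$ and a norming functional $\Phi$ for $g^{a}$. For $h\in\T$ we write $\Phi(h)=\Phi(h^{a})$. In limiting arguments $g$ may vary arbitrarily along the sequence, so the conclusions are uniform in $g$.

\subsection{The case of large area}

When the area dominates, we test the signature against tensor powers of a norming functional for the area. For pure rough paths, this idea underlies the cyclic development of Li and Gao \cite{LG26}.

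\begin{prop}\label{prop:large lower}
We have $\liminf\kappa/\Lambda\ge1$ as $\alpha/\sigma^{2}\to\infty$.
\end{prop}

\begin{proof}
Normalize $\sigma^{2}+\alpha=1$, so that $\sigma\to0$ and $\Lambda\to1$. Fix $T>0$ and $\eta\in(0,1/2)$. Choose integers $N\to\infty$ with $N\sigma\to0$, and put
\[
t_{j}=jT/N,\qquad A_{j}=\A_{t_{j-1},t_{j}},\qquad R_{j}=\B_{t_{j-1},t_{j}}-1-A_{j}.
\]
Lemma \ref{lem:short} gives $\sum_{j}\E\|R_{j}\|\to0$. By (\ref{eq:moments}), $\sum_{j}\E\|A_{j}\|^{2}\to0$, and hence $\sum_{j}\|A_{j}\|\to T$ in $L^{2}$. Moreover,
\[
\A_{T}-\sum_{j}A_{j}=\sum_{j}\Alt\bigl(B_{t_{j-1}}\otimes(B_{t_{j}}-B_{t_{j-1}})\bigr)
\]
has expected norm at most $\sigma^{2}T\sqrt{N}\to0$. So the nonnegative variable $\sum_{j}\|A_{j}\|-\|\sum_{j}A_{j}\|$ has mean tending to zero, and $\|\sum_{j}A_{j}\|\to T$ in probability. Let $\phi$ be a norming functional for $\sum_{j}A_{j}$. Then, in probability and uniformly in $z\in[0,1]$,
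\begin{equation}
\prod_{j}\bigl(1+z\phi(A_{j})\bigr)\to e^{zT}.\label{eq:product}
\end{equation}

For $0\le z\le1-\eta$ define
\[
\Phi_{z}(h)=\sum_{m\ge0}z^{m}(\Phi\otimes\phi^{\otimes m})(h^{a+2m}).
\]
Then $|\Phi_{z}(h)|\le|h|/\eta$, and $\Phi_{z}(hu)=z\phi(u)\Phi_{z}(h)+\Phi(hu)$ for $u\in V^{\otimes2}$. Thus $Y_{j}=\Phi_{z}(g\B_{t_{j}})$ satisfies
\[
\bigl|Y_{j}-(1+z\phi(A_{j}))Y_{j-1}\bigr|\le r_{j}\triangleq|\Phi(g\B_{t_{j-1}}A_{j})|+\eta^{-1}\|\B_{t_{j-1}}\|\|R_{j}\|.
\]
For a deterministic functional $\psi$ and independent copies $\xi,\xi'$ of $B_{1}$, It\^o's isometry gives
\[
\E\,\psi(\A_{1})^{2}=\tfrac{1}{2}\E\,\psi(\Alt(\xi\otimes\xi'))^{2}\le\|\psi\|^{2}\sigma^{4}.
\]
The functional $u\mapsto\Phi(g\B_{t_{j-1}}u)$ is independent of $A_{j}$ and has norm at most $\|\B_{t_{j-1}}\|$. Together with (\ref{eq:annealed}), this shows that $\sum_{j}\E r_{j}\to0$. All partial products in (\ref{eq:product}) are bounded by $\exp\sum_{j}\|A_{j}\|$. Therefore
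\[
\sup_{0\le z\le1-\eta}\bigl|\Phi_{z}(g\B_{T})-e^{zT}\Phi_{z}(g)\bigr|\to0\quad\text{in probability}.
\]

Now $z\mapsto\Phi_{z}(g)$ is a power series with constant term one and coefficients in $[-1,1]$. Such series form a compact family of analytic functions on the open unit disc, and none of them vanishes identically on $[1-2\eta,1-\eta]$. Hence each has modulus at least some $c_{\eta}>0$ at a point of this interval (see \cite{BEK99} for quantitative versions). It follows that
\[
|g\B_{T}|\ge\tfrac{1}{2}\eta c_{\eta}e^{(1-2\eta)T}
\]
with probability tending to one. For large $T$, (\ref{eq:step}) gives $\liminf\kappa\ge1-2\eta-C_{\eta}/T$. Let $T\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{The case of small area}\label{subsec:small lower}

We return to the normalization $\sigma_{*}=1$ and the decomposition (\ref{eq:split}), and let $\alpha/\sigma^{2}\to0$. Recall that $\alpha=e^{-\Gamma}$. In one dimension, a movement of $X$ can cancel earlier movements. The next lemma shows that $W$ prevents this cancellation, at a cost of roughly $\alpha$.

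\begin{lem}\label{lem:one turn}
For fixed $s,\eta>0$ and $T=s\Gamma^{2}$,
\[
\sup_{|g|=1}\Pb\bigl(\log|g\B_{T}|<|X_{T}|-(1+\eta)\Gamma\bigr)\to0.
\]
\end{lem}

\begin{proof}
Fix $\theta\in(-1,1)$. Constants in this proof may depend on $\theta$. Define a linear map $\Theta:\T\to V^{\otimes2}$ by
\[
\Theta(h)=\sum_{k\ge0}\theta^{k}\Alt\bigl((\Phi\otimes I\otimes Q\otimes f^{\otimes k})(h^{a+2+k})\bigr).
\]
Then $\|\Theta(h)\|\le C|h|$, and the definition gives
\begin{equation}
\Theta(hv)=\theta\,\Theta(h),\qquad\Theta\bigl(h(w\otimes w)\bigr)=0\quad(w\in\ker f).\label{eq:Theta}
\end{equation}
Put $\tau=1/\Gamma$ and $g'=g\B_{\tau}$. By Lemma \ref{lem:short}, $|g'|\le2$ with probability tending to one.

\textit{Step 1. With probability tending to one, $\|\Theta(g')\|\ge\alpha\tau^{2}$.}

Let $u=(\Phi\otimes I)(g^{a+1})$, so that $\|u\|\le1$. In $\Theta(g\A_{\tau})$ only the terms $k=0,1$ survive. By (\ref{eq:area split}),
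\[
\Theta(g\A_{\tau})=\A_{\tau}^{W}+\Alt\bigl((v-\theta u)\otimes y_{\tau}\bigr).
\]
Applying $f\otimes I$ gives $\frac{1}{2}(1-\theta f(u))y_{\tau}$, so $\|y_{\tau}\|\le C\|\Theta(g\A_{\tau})\|$. Also $\|\A_{\tau}-\Theta(g\A_{\tau})\|\le2\|y_{\tau}\|$. Hence $\|\Theta(g\A_{\tau})\|\ge c\|\A_{\tau}\|$.

Consider the Gaussian polynomial $F=\Theta(g(1+B_{\tau}+\B_{\tau}^{2}))$, of degree at most two. The symmetry $\A_{\tau}\mapsto-\A_{\tau}$ gives
\[
\E\|F\|\ge\E\|\Theta(g\A_{\tau})\|\ge c\alpha\tau.
\]
By (\ref{eq:Theta}), $\E F=(1+\theta^{2}\tau/2)\Theta(g)$, so we also have $\E\|F\|\ge\|\Theta(g)\|$. Next,
\[
\Theta(g')-F=\Theta(gD_{\tau}^{\ge3})+\Theta(g)\sum_{n\ge3}\frac{(\theta X_{\tau})^{n}}{n!}.
\]
By (\ref{eq:D}), this has expected norm at most $C\tau^{3/2}(\alpha+\|\Theta(g)\|)\le C\tau^{1/2}\E\|F\|$. On the other hand, (\ref{eq:CW}) gives $\|F\|\ge\tau^{1/4}\E\|F\|$ with probability tending to one. Markov's inequality completes Step 1.

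\textit{Step 2. Propagation from time $\tau$ to time $T$.}

Let $h=\B_{\tau,T}$ and $x=X_{T}-X_{\tau}$. Apply (\ref{eq:pathwise}) with $z=e^{\Gamma/4}$ and $b=\Gamma/4$. Then $Te^{b}z^{2}\alpha\to0$, and the law of $U_{T}^{b}/\Gamma$ depends only on $s$. Hence
\begin{equation}
\Gamma^{-1}\log\|h\|_{(z)}\ \text{ and }\ \Gamma^{-1}\log\|\B_{T}\|\ \text{ are bounded in }L^{2}.\label{eq:L2}
\end{equation}
Let $h^{[m]}$ be obtained from $h$ by applying $\sum_{|J|\le m}\pi_{J}$ at each level. Then $\|h-h^{[m]}\|\le z^{-m}\|h\|_{(z)}$. Given $\varepsilon>0$, we can therefore fix $m$, independent of $\Gamma$, such that with probability at least $1-\varepsilon$,
\begin{equation}
\|h-h^{[m]}\|\le e^{-2\Gamma-|x|}.\label{eq:truncation}
\end{equation}

Condition on $X$ and on $W|_{[0,\tau]}$. Each coordinate of $h^{[m]}$ is a linear combination of iterated integrals with at most $m$ integrators from $W$. By piecewise linear approximation, it is a Gaussian polynomial of degree at most $m$ in the increments of $W$ after time $\tau$. Since $\E\|h\|_{(z)}<\infty$, the same is true of $G=\Theta(g'h^{[m]})$.

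We compute the conditional mean of $G$. Put $\Sigma=\E[W_{1}\otimes W_{1}]$. Conditioning in the It\^o equation for the signature shows that $E_{t}=\E[\B_{\tau,t}\,|\,X]$ solves
\[
\dd E_{t}=E_{t}\bigl(v\circ\dd X_{t}+\tfrac{1}{2}\Sigma\,\dd t\bigr),\qquad E_{\tau}=1.
\]
So $E_{T}$ equals $e^{vx}$ plus a series of words in $v$ and $\Sigma$, each containing at least one $\Sigma$. By (\ref{eq:Theta}), the map $\Theta(g'\,\cdot\,)$ annihilates each such word. The truncation only deletes some of these words. Hence the conditional mean of $G$ is $e^{\theta x}\Theta(g')$.

By (\ref{eq:CW}) and Step 1, with probability tending to one,
\[
\|G\|\ge\Gamma^{-1}e^{\theta x}\|\Theta(g')\|\ge\Gamma^{-3}e^{\theta x-\Gamma}.
\]
The error (\ref{eq:truncation}) is negligible in comparison, and $\varepsilon$ was arbitrary. Thus
\[
\log|g\B_{T}|\ge\theta X_{T}-\Gamma-4\log\Gamma
\]
with probability tending to one. Apply this to $\theta$ and to $-\theta$. As the law of $X_{T}/\Gamma$ is fixed, letting $\theta\uparrow1$ proves the lemma.
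\end{proof}

\begin{prop}\label{prop:small lower}
We have $\liminf\kappa/\Lambda\ge1$ as $\alpha/\sigma^{2}\to0$.
\end{prop}

\begin{proof}
Fix $K,\eta>0$ and a finite set $S\subset[0,K]$ containing both endpoints. Let $x_{s}=X_{s\Gamma^{2}}/\Gamma$, which is a standard Brownian motion. Let $M_{S}$ be the maximum of $\sum_{i}(|x_{s_{i}}-x_{s_{i-1}}|-1)$ over the partitions of $[0,K]$ with points in $S$. Apply Lemma \ref{lem:one turn}, conditionally on the past, to the successive intervals of each such partition. With probability tending to one, uniformly in $g$, we get
\[
\Gamma^{-1}\log|g\B_{K\Gamma^{2}}|\ge M_{S}-\eta.
\]
The left side is bounded in $L^{2}$ by (\ref{eq:L2}). Lemma \ref{lem:step} therefore gives $K\liminf\Gamma\kappa\ge\E M_{S}$. Let $S$ increase to a dense set. By monotone convergence and Lemma \ref{lem:reflection}, $K\liminf\Gamma\kappa\ge K-3$. Now let $K\to\infty$ and recall that $\Lambda\sim1/\Gamma$.
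\end{proof}

\begin{rem}
An inverse logarithm of this kind is known for the Lyapunov exponent of the $2\times2$ transfer matrices of the Ising chain in a centered random field \cite{GG22,Collin24}. The picture of paying $\Gamma$ for each change of direction comes from that model. Those matrices have positive entries. In our setting, Lemma \ref{lem:one turn} replaces positivity.
\end{rem}

\subsection{The intermediate range}

One more case needs a direct argument: that in which every fixed linear functional of $B$ is small.

\begin{lem}\label{lem:spread}
For every $C_{0}$ there is $c_{1}>0$ such that $\alpha\le C_{0}\sigma^{2}$ and $\sigma_{*}\le c_{1}\sigma$ imply $\kappa\ge c_{1}\sigma^{2}$.
\end{lem}

\begin{proof}
Passing to the injective norms does not increase $\kappa$ or $\alpha$, so we work with them. Normalize $\E\|B_{1}\|=1$. Then $\sigma^{2}+\alpha$ is bounded in terms of $C_{0}$, on which constants may now depend. It suffices to show that $\liminf\kappa\ge(\log2)/9$ as $\sigma_{*}\to0$.

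We first check that $\E\|(f\otimes I)\B_{1}^{2}\|\le C\sigma_{*}$ whenever $\|f\|=1$. Write $f(B)=\rho\beta$, with $\beta$ a standard Brownian motion and $\rho\le\sigma_{*}$. Then $B=u\beta+W'$, where $\|u\|\le\sigma_{*}$, $W'$ is independent of $\beta$, and $\E\|W_{1}'\|\le1$. The claim follows from
\[
(f\otimes I)\B_{1}^{2}=\rho\Bigl(\tfrac{1}{2}\beta_{1}^{2}u+\int_{0}^{1}\beta\,\dd W'\Bigr).
\]

For the injective norm we may take $\Phi=f_{1}\otimes\cdots\otimes f_{a}$ with $\|f_{i}\|=1$. Put
\[
\psi_{t}=\Phi(g\B_{t}),\qquad Z_{t}=(\Phi\otimes I)\bigl((g\B_{t})^{a+1}\bigr).
\]
Chen's identity gives
\begin{align*}
|\psi_{t}-\psi_{s}| & \le\|\B_{s}\|\bigl(|f_{a}(B_{t}-B_{s})|+\|(f_{a-1}\otimes I)\B_{s,t}^{2}\|+\|\B_{s,t}^{\ge3}\|\bigr),\\
\|Z_{t}-Z_{s}-\psi_{s}(B_{t}-B_{s})\| & \le\|\B_{s}\|\bigl(\|(f_{a}\otimes I)\B_{s,t}^{2}\|+\|\B_{s,t}^{\ge3}\|\bigr),
\end{align*}
where $f_{i}=0$ for $i\le0$. For $t\le9$ and small $t-s$, both right sides have expectation at most $C(\sigma_{*}+(t-s)^{3/2})$.

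Sum the first inequality over $N$ equal intervals, let $\sigma_{*}\to0$, and then let $N\to\infty$. This shows that $\E|\psi_{t}-1|\to0$ for each $t\le9$. The same procedure applied to the second inequality then gives $\E\|Z_{9}-Z_{0}-B_{9}\|\to0$. By the Gaussian Poincar\'e inequality, $\|B_{9}\|$ has variance at most $9\sigma_{*}^{2}$, so it tends to $3$ in probability. Since $\|Z_{0}\|\le1$, we get $|g\B_{9}|\ge\|Z_{9}\|\ge2-o(1)$ in probability. Apply (\ref{eq:step}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Propositions \ref{prop:large lower} and \ref{prop:small lower} give the two limits. They also give absolute constants $c_{0},C_{0}$ such that $\kappa\ge\Lambda/2$ unless $c_{0}<\alpha/\sigma^{2}<C_{0}$. In this remaining range $\Lambda\le C\sigma^{2}$, so we must show that $\kappa\ge c\sigma^{2}$. By Lemma \ref{lem:spread}, it is enough to show that $\kappa\ge c\sigma_{*}^{2}$.

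Normalize $\sigma_{*}=1$. For $0<\delta\le1$ consider the Brownian motion
\[
B^{\delta}=vX+\delta W=\bigl((1-\delta)P+\delta I\bigr)B.
\]
The operator $(1-\delta)P+\delta I$ acts contractively on each tensor factor, so $\kappa\ge\kappa(B^{\delta})$. We have $\sigma(B^{\delta})\ge1$. The ratio $\alpha(B^{\delta})/\sigma^{2}(B^{\delta})$ is continuous in $\delta$ and tends to zero as $\delta\to0$. Choose $\delta$ for which it equals $c_{0}$. Then
\[
\kappa\ge\tfrac{1}{2}\Lambda(B^{\delta})\ge\frac{1}{2\log(1+1/c_{0})}.\qedhere
\]
\end{proof}

\section{Applications to the projective norms}

\subsection{The order of growth of $\kappa_{d}$}

Let $B$ be standard, let $\beta_{t}=B_{t}-tB_{1}$ be its bridge, and put $\bar{\beta}=\int_{0}^{1}\beta_{t}\,\dd t$. L\'evy's Fourier expansion of the area reads
\begin{equation}
\A_{1}=[\bar{\beta},B_{1}]+M,\qquad M=\int_{0}^{1}\beta\otimes\circ\,\dd\beta=\sum_{k\ge1}\frac{[\xi_{k},\eta_{k}]}{2\pi k},\label{eq:Levy}
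\end{equation}
where $\xi_{k},\eta_{k}$ are independent standard Gaussian vectors. The bridge is independent of $B_{1}$, and $\bar{\beta}$ has the law of $B_{1}/\sqrt{12}$. Hence $\E\|M\|\le\alpha\le\E\|M\|+\sigma^{2}$. Write $\alpha_{p}$ for the value of $\alpha$ under the projective norm over $l^{p}$. For $p=2$, this norm on $V^{\otimes2}$ is the nuclear norm $\|\cdot\|_{\mathrm{nuc}}$, the sum of the singular values.

\begin{lem}\label{lem:alpha}
We have $\alpha_{2}=\pi^{-1}d\log d+O(d)$. Moreover $\alpha_{1}\asymp d^{2}$, and $\alpha_{p}\asymp d^{2/p}\log d$ for $1<p\le\infty$, with constants depending only on $p$.
\end{lem}

\begin{proof}
\textit{The case $p=2$.} The terms $k\le d$ of $M$ contribute at most $\sum_{k\le d}d/(\pi k)$. Let $M'$ be the sum of the other terms. They are orthogonal, and $\E\|[\xi_{k},\eta_{k}]\|_{\mathrm{HS}}^{2}=2d(d-1)$. Hence
\[
\E\|M'\|_{\mathrm{nuc}}\le\sqrt{d}\,\E\|M'\|_{\mathrm{HS}}\le Cd.
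\]
For the lower bound, let $n=\lfloor d/2\rfloor$. Apply the Gram--Schmidt process to $\xi_{1},\eta_{1},\ldots,\xi_{n},\eta_{n}$ to get $u_{1},\ldots,u_{2n}$. The matrix $\phi=\sum_{k\le n}[u_{2k-1},u_{2k}]$ has operator norm one. The Gram--Schmidt coefficients are independent. The off-diagonal ones are centered, and the diagonal ones have the laws $\chi_{d},\chi_{d-1},\ldots$. Since $\E\chi_{j+1}\,\E\chi_{j}=j$, we get
\[
\E\|M\|_{\mathrm{nuc}}\ge\E\langle\phi,M\rangle=\sum_{k\le n}\frac{d-2k+1}{\pi k}=\frac{d\log d}{\pi}+O(d).
\]

\textit{Upper bounds for $p>1$.} Let $H$ be a random $2$-tensor whose law is rotation invariant. Apply an independent uniform rotation to its singular value decomposition. A uniform unit vector $u$ satisfies $\E\|u\|^{2}=\sigma^{2}/d$, so for any admissible norms,
\begin{equation}
\E\|H\|\le\frac{\sigma^{2}}{d}\,\E\|H\|_{\mathrm{nuc}}.\label{eq:rotation}
\end{equation}
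For $p<\infty$ we have $\sigma^{2}\le C_{p}d^{2/p}$, and we take $H=\A_{1}$.

For $p=\infty$ we have $\sigma^{2}\le C\log d$, and (\ref{eq:rotation}) handles $M'$. Grothendieck's inequality bounds the projective norm over $l^{\infty}$ of a matrix of inner products $\langle x_{i},y_{j}\rangle$ by $C\max\|x_{i}\|_{2}\max\|y_{j}\|_{2}$. Thus
\[
\|M-M'\|\le C\max_{i\le d}S_{i},\qquad S_{i}=\sum_{k\le d}\frac{\xi_{k}(i)^{2}+\eta_{k}(i)^{2}}{2\pi k}.
\]
Since $\E e^{S_{i}}=\prod_{k\le d}(1-1/(\pi k))^{-1}\le Cd$, the maximum has expectation at most $C\log d$.

\textit{Lower bounds for $p>1$.} For $p\ge2$, comparing the norms of $l^{p}$ and $l^{2}$ gives $\alpha_{p}\ge d^{2/p-1}\alpha_{2}$.

For $1<p<2$, let $q$ be the conjugate exponent and $n=\lceil d^{2/q}\rceil$. Let $G$ be the $d\times2n$ matrix with columns $\xi_{k},\eta_{k}$, $k\le n$. As a bilinear form on $l^{p}$, the matrix $\phi=\sum_{k\le n}[\xi_{k},\eta_{k}]$ has norm at most $\|G\|_{l^{2}\to l^{q}}^{2}$. Chevet's inequality \cite[Section 3.3]{LT91} gives
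\[
\E\|G\|_{l^{2}\to l^{q}}\le C(\E\|\xi_{1}\|_{q}+\sqrt{2n})\le C_{p}d^{1/q}.
\]
By the Cauchy--Schwarz inequality and (\ref{eq:moments}),
\[
\frac{d(d-1)}{\pi}\log n\le\E\langle\phi,M\rangle\le C_{p}d^{2/q}\alpha_{p},
\]
which is the required bound.

\textit{The case $p=1$.} The projective norm is the $l^{1}$-norm of the coefficients, so $\alpha_{1}$ is a constant multiple of $d(d-1)$.
\end{proof}

In each case $\sigma^{2}\le C_{p}\alpha_{p}$. So Theorem \ref{thm:lp} (1) follows from Theorem \ref{thm:main} and (\ref{eq:logmean}). The upper bound in Theorem \ref{thm:lp} (2) follows from $\kappa\le\bar{\kappa}$.

\subsection{The second term in the Euclidean case}

It remains to prove the lower bound in Theorem \ref{thm:lp} (2). All tensor norms are now Euclidean projective norms, and $d$ is large. Replace $B$ by $B/\sqrt{d}$ and put $L=\log d$. Then $\bar{\kappa}\le L/\pi+C\sqrt{L}$, and we must show that $\kappa\ge L/\pi+c\sqrt{L}$. Set
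\[
T=L^{-1/4},\quad N=\lceil L^{2}\rceil,\quad m=\lceil de^{-L^{1/3}}\rceil,\quad n=Nm,\quad\varepsilon=\sqrt{n/d},\quad r=(1-2\varepsilon)\sqrt{T/n}.
\]
Note that $\varepsilon\le\exp(-L^{1/3}/3)$. The increments of $B$ over $n$ equal parts of $[0,T]$ are nearly orthogonal. We therefore compare $\B_{T}$ with the signature
\[
\St=\exp(r\mathrm{e}_{1})\cdots\exp(r\mathrm{e}_{n})
\]
of a staircase path, where $\mathrm{e}_{1},\ldots,\mathrm{e}_{n}$ is the standard basis of $\R^{n}$.

\begin{lem}\label{lem:staircase}
We have $\log\|\St\|\ge T(L/\pi+c\sqrt{L})$.
\end{lem}

\begin{proof}
We build a functional that collects areas from many short pieces of the path, and also increments from the gaps between those pieces.

\textit{Step 1. The functional and its value.} Split $\R^{n}$ into $N$ consecutive coordinate blocks $E_{1},\ldots,E_{N}$ of dimension $m$. Then $\St=\St_{1}\cdots\St_{N}$, where $\St_{j}$ is a series over $E_{j}$. We have $\St_{j}^{1}=r\sqrt{m}\,u_{j}$ for a unit vector $u_{j}$. Let $H_{j}$ be the orthogonal complement of $u_{j}$ in $E_{j}$, and let $H_{0}$ be the span of $u_{1},\ldots,u_{N}$.

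The matrix $\St_{j}^{2}$ has entries $\frac{1}{2}r^{2}(1+\operatorname{sgn}(i'-i))$. The sign matrix is skew-circulant, and its singular values are $|\cot((2k-1)\pi/2m)|$, $1\le k\le m$. Compressing $\St_{j}^{2}$ to $H_{j}$ changes it by a matrix of rank at most two and norm $O(r^{2}m)$. So there is a bilinear form $\phi_{j}$ of norm one, depending only on the components in $H_{j}$, with
\[
\phi_{j}(\St_{j}^{2})=\gamma,\qquad\gamma=r^{2}m\bigl(\pi^{-1}\log m+O(1)\bigr),
\]
where $\gamma$ does not depend on $j$. Thus $N\gamma=T(L/\pi+O(L^{1/3}))$ and $\gamma\asymp L^{-5/4}$.

Let $w=\lceil1/\gamma\rceil\le N/2$. For $j\le N-w$, let $f_{j}$ be the inner product with the unit vector $w^{-1/2}(u_{j+1}+\cdots+u_{j+w})$. Given $J\subset\{1,\ldots,N\}$, call $j\in J$ \textit{free} if $j\le N-w$ and $J$ does not meet $(j,j+w]$. For a small absolute constant $\theta>0$, chosen in Step 2, define
\[
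\Psi=\sum_{J}\bigotimes_{j\in J}\bigl(\phi_{j}+\theta\,\mathbf{1}_{\{j\text{ is free}\}}\,\phi_{j}\otimes f_{j}\bigr),
\]
with the factors in increasing order of $j$. In each term of the expansion, successive functionals are supported on successive disjoint groups of blocks. Hence
\[
\Psi(\St)=\sum_{J}\gamma^{|J|}\bigl(1+\theta r\sqrt{mw}\bigr)^{\nu(J)},
\]
where $\nu(J)$ is the number of free elements. Here $r\sqrt{mw}\ge L^{-1/2}$. Under the probability weights $\gamma^{|J|}(1+\gamma)^{-N}$, the mean of $\nu$ is $(N-w)\gamma(1+\gamma)^{-w-1}\ge cN\gamma$. Jensen's inequality gives
\[
\log\Psi(\St)\ge N\log(1+\gamma)+cN\gamma\log(1+\theta L^{-1/2})\ge T(L/\pi+c\sqrt{L}).
\]
Since $T\sqrt{L}\to\infty$, it remains to show that $|\Psi(x_{1}\otimes\cdots\otimes x_{k})|\le C$ for all $k$ and all unit vectors $x_{i}$.

\textit{Step 2. The norm of $\Psi$.} Let $s_{i}$ be the length of the component of $x_{i}$ in $H_{0}$, and put $c_{i}=(1-s_{i}^{2})^{1/2}$. Write the length of its component in $H_{j}$ as $c_{i}p_{i}(j)$, where $p_{i}$ is a nonnegative unit vector in $\R^{N}$.

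A term of $\Psi$ of degree $k$ is determined by a tiling of $\{1,\ldots,k\}$ by singletons and adjacent pairs, together with strictly increasing labels on the pairs. A singleton $i$ contributes a factor of modulus at most $\theta s_{i}$. A pair $(i,i+1)$ with label $j$ contributes at most $c_{i}c_{i+1}p_{i}(j)p_{i+1}(j)$. The unrestricted sum of $p_{i}(j)p_{i+1}(j)$ over $j$ is at most one.

We gain an extra factor $\rho=0.98$ at certain bonds $(i,i+1)$ with $i\in4\mathbb{Z}$ and $0<i<k$.
\begin{itemize}
\item Suppose that $\langle p_{i},p_{i+1}\rangle\le\rho$ and a pair covers the bond. Summing over its label gives a factor at most $\rho$.
\item Suppose that $\langle p_{i},p_{i+1}\rangle>\rho$ and no pair covers the bond. Then $\|p_{i}-p_{i+1}\|\le0.2$. If $(i-1,i)$ and $(i+1,i+2)$ are both pairs, we keep the order constraint between their labels. By the Cauchy--Schwarz inequality, the sum over these two labels is at most
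\[
\Bigl(\sum_{j<j'}p_{i}(j)^{2}p_{i+1}(j')^{2}\Bigr)^{1/2}\le2^{-1/2}+0.2\le\rho.
\]
Otherwise $i$ or $i+1$ is a singleton, and for it we use $\theta\le\rho\cdot2\theta$.
\end{itemize}
Different bonds involve disjoint tiles. We drop all other order constraints and sum over all tilings. Give a bond the state $1$ if a pair covers it, and the state $0$ otherwise. The resulting bound is the $(0,0)$ entry of the product
\[
M_{1}M_{2}M_{3}M_{4}\,\Delta_{4}\,M_{5}\cdots M_{8}\,\Delta_{8}\cdots M_{k},\qquad M_{i}=\begin{pmatrix}2\theta s_{i} & c_{i}\\
c_{i} & 0
\end{pmatrix},
\]
where each $\Delta_{i}$ is $\operatorname{diag}(1,\rho)$ or $\operatorname{diag}(\rho,1)$.

Consider four consecutive matrices $M_{i+1},\ldots,M_{i+4}$, and let $s$ be the largest of $s_{i+1},\ldots,s_{i+4}$. The off-diagonal entries of their product are at most $C\theta s$. The diagonal entries involve an even number of singletons, so for small $\theta$ they are at most
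\[
1-s^{2}/2+C\theta^{2}s^{2}\le1-s^{2}/4.
\]
Hence $\Delta_{i}^{1/2}M_{i+1}\cdots M_{i+4}\Delta_{i+4}^{1/2}$ is dominated entrywise by a symmetric matrix with diagonal entries $1-s^{2}/4$ and $\sqrt{\rho}$, in some order, and off-diagonal entries $C\theta s$. This matrix has operator norm at most one as soon as $C^{2}\theta^{2}\le(1-\sqrt{\rho})/4$. Fix such a $\theta$. At most eight matrices $M_{i}$ remain at the two ends of the product, so its norm is bounded by an absolute constant.
\end{proof}

\begin{lem}\label{lem:transfer}
We have $\Pb(\|\B_{T}\|<\|\St\|/2)\le\exp(-cL^{1/3})$.
\end{lem}

\begin{proof}
Put $\delta=T/n$, $t_{i}=i\delta$ and $b_{i}=B_{t_{i}}-B_{t_{i-1}}$. The least singular value of a standard Gaussian $d\times n$ matrix is at least $\sqrt{d}-2\sqrt{n}$ with probability at least $1-e^{-n/2}$ \cite[Theorem II.13]{DS01}. So, on an event $\mathcal{E}$ of at least that probability, there is a linear contraction $R:\R^{d}\to\R^{n}$ with $Rb_{i}=r\mathrm{e}_{i}$ and $R=R\Pi$. Here $\Pi$ is the orthogonal projection onto the span of the $b_{i}$. We let $R$ and $\Pi$ act on every tensor factor. This gives contractive algebra homomorphisms.

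The error $F_{i}=R\B_{t_{i-1},t_{i}}-\exp(r\mathrm{e}_{i})=R(\B_{t_{i-1},t_{i}}-\exp b_{i})$ satisfies
\[
\|F_{i}\|\le\|\Pi\A_{t_{i-1},t_{i}}\|+2\|\B_{t_{i-1},t_{i}}^{\ge3}\|.
\]
Condition on all the increments and on the bridges over the other intervals. The projection by $\Pi$ of the bridge over $[t_{i-1},t_{i}]$ is then an $n$-dimensional Brownian bridge divided by $\sqrt{d}$. By (\ref{eq:Levy}) and Lemma \ref{lem:alpha}, the first term has conditional expectation at most $C\delta\varepsilon^{2}L+\varepsilon\sqrt{\delta}\|b_{i}\|$. By Lemma \ref{lem:short}, the second term has expectation at most $C(L\delta)^{3/2}\le C\varepsilon L\delta$. Both this term and $b_{i}$ are independent of $\B_{t_{i},t_{j}}$ for $j\ge i$. Using (\ref{eq:annealed}), we obtain
\[
\E\bigl[\mathbf{1}_{\mathcal{E}}\|F_{i}\|\,\|\B_{t_{i},t_{j}}\|\bigr]\le C\varepsilon L\delta\,e^{\bar{\kappa}(t_{j}-t_{i})}.
\]

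Let $\St^{(j)}=\exp(r\mathrm{e}_{1})\cdots\exp(r\mathrm{e}_{j})$ and $\mu=\max_{0\le j\le n}e^{-\bar{\kappa}t_{j}}\|\St^{(j)}\|$. The telescoping identity $R\B_{t_{j}}-\St^{(j)}=\sum_{i\le j}\St^{(i-1)}F_{i}\,R\B_{t_{i},t_{j}}$ yields
\begin{equation}
\E\bigl[\mathbf{1}_{\mathcal{E}}\|R\B_{t_{j}}-\St^{(j)}\|\bigr]\le C\mu\varepsilon L\,e^{\bar{\kappa}t_{j}}.\label{eq:telescope}
\end{equation}
Together with (\ref{eq:annealed}), this gives $\mu\Pb(\mathcal{E})\le2+C\mu\varepsilon L$. Hence $\mu\le3$. By Lemma \ref{lem:staircase}, $e^{\bar{\kappa}T}\le\exp(CL^{1/4})\|\St\|$. Now apply Markov's inequality to (\ref{eq:telescope}) with $j=n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:lp} (2)]
Let $|g|=1$, $\tau=L^{-16}$ and $h=\B_{\tau,\tau+T}$. We use the short interval $[0,\tau]$ to prevent cancellation between $g$ and $h$. Call an event \textit{likely} if its probability is $1-O(L^{-2})$, uniformly in $g$. We have $|h|\ge1$ and
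\[
\E\sum_{k\ge L^{2}}\|h^{k}\|\le2^{-L^{2}}\E\|\B_{4T}\|\le2^{-L^{2}}e^{CL}.
\]
With Lemma \ref{lem:transfer}, it is therefore likely that
\[
\|\St\|/2\le\|h\|\le2L^{2}|h|.
\]
Condition on such an $h$.

Choose a level $b$ with $\|h^{b}\|=|h|$ and a norming functional $\Phi'$ for $h^{b}$. Define a linear operator on $\R^{d}$ by
\[
Kx=(\Phi\otimes I\otimes\Phi')\bigl((gxh)^{a+1+b}\bigr)=\sum_{k=-a}^{b}(\Phi\otimes I\otimes\Phi')(g^{a+k}\otimes x\otimes h^{b-k}).
\]
The term $k=0$ is $|h|x$. For $k\ne0$, the vector $x$ enters $\Phi$ or $\Phi'$. So if $g^{a+k}$ and $h^{b-k}$ are products of unit vectors, the $k$-th term is an operator of rank and norm at most one. By the definition of the projective norm, in general its Hilbert--Schmidt norm is at most $\|g^{a+k}\|\|h^{b-k}\|$. Thus
\[
\|K\|_{\mathrm{HS}}\ge\sqrt{d}\,|h|-\|h\|\ge\tfrac{1}{2}\sqrt{d}\,|h|.
\]

We have $|g(1+B_{\tau})h|\ge\|y+KB_{\tau}\|$ for a vector $y$ depending only on $g$ and $h$. The right side has second moment at least $\tau|h|^{2}/4$. By (\ref{eq:moments}) and (\ref{eq:CW}), it is likely to be at least $cL^{-2}\sqrt{\tau}|h|=cL^{-10}|h|$. On the other hand, $\E\|\B_{\tau}-1-B_{\tau}\|\le CL\tau$. So it is likely that
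\[
|g(\B_{\tau}-1-B_{\tau})h|\le L^{3}\tau\|h\|\le2L^{-11}|h|.
\]
Hence $|g\B_{\tau+T}|\ge L^{-14}\|\St\|$ is likely. Lemma \ref{lem:staircase} and (\ref{eq:step}) give
\[
\kappa(T+\tau)\ge T(L/\pi+c\sqrt{L})-C\log L.
\]
Since $T\sqrt{L}=L^{1/4}$, we conclude that $\kappa\ge L/\pi+\frac{c}{2}\sqrt{L}$ for large $d$.
\end{proof}

\section{Further remarks and open problems}

(1) The lower estimate cannot hold for all admissible norms. Dividing the norm at each level $n\ge1$ by $(n-1)!$ preserves admissibility, $\sigma$ and $\alpha$, but makes $\kappa$ vanish.

(2) By (\ref{eq:rotation}), Lemma \ref{lem:alpha} and Proposition \ref{prop:growth}, all admissible norms over $\R^{d}$ satisfy
\[
\kappa\le\bigl(\pi^{-1}\log d+C\sqrt{\log d}\bigr)\,\E\|B_{1}\|^{2}.
\]
Theorem \ref{thm:lp} (2) shows that this is optimal apart from the value of $C$. The logarithm depends on the tensor norm. For the Hilbert--Schmidt and injective norms over Euclidean space, $\alpha\asymp d$, and Theorem \ref{thm:main} gives $\kappa_{d}\asymp d$.

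(3) On the basis of planar simulations, Gb\'ur \cite{Gbur23} conjectured that applying an invertible matrix to $B$ multiplies $\kappa$ by the absolute value of its determinant. Theorem \ref{thm:main} disproves this. For the planar process $(B^{1},\epsilon B^{2})$ and any reasonable norms with $\|\mathrm{e}_{1}\|=1$, we have $\sigma\to1$ and $\alpha\asymp\epsilon$ as $\epsilon\downarrow0$. Hence
\[
\kappa\sim\frac{1}{\log(1/\epsilon)}.
\]

(4) The exact value of $\kappa_{d}$ for standard Brownian motion in a fixed dimension remains unknown, even for $d=2$. We also do not know whether, for the Euclidean projective norm, $(\kappa_{d}-\pi^{-1}d\log d)/(d\sqrt{\log d})$ converges. Our lower bound loses a constant factor in this term, partly because $\theta$ must be small in Lemma \ref{lem:staircase}.

\begin{thebibliography}{99}

\bibitem{BG19} H. Boedihardjo and X. Geng, Tail asymptotics of the Brownian signature, \textit{Trans. Amer. Math. Soc.} 372 (2019), 585--614.

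\bibitem{BG23} H. Boedihardjo and X. Geng, $SL_{2}(\R)$-developments and signature asymptotics for planar paths with bounded variation, \textit{Rev. Mat. Iberoam.} 39 (2023), 1973--2006.

\bibitem{BGLY16} H. Boedihardjo, X. Geng, T. Lyons and D. Yang, The signature of a rough path: uniqueness, \textit{Adv. Math.} 293 (2016), 720--737.

\bibitem{BGS20} H. Boedihardjo, X. Geng and N. P. Souris, Path developments and tail asymptotics of signature for pure rough paths, \textit{Adv. Math.} 364 (2020), 107043.

\bibitem{BEK99} P. Borwein, T. Erd\'elyi and G. K\'os, Littlewood-type problems on $[0,1]$, \textit{Proc. London Math. Soc.} 79 (1999), 22--46.

\bibitem{CW01} A. Carbery and J. Wright, Distributional and $L^{q}$ norm inequalities for polynomials over convex bodies in $\R^{n}$, \textit{Math. Res. Lett.} 8 (2001), 233--248.

\bibitem{Collin24} O. Collin, On the large interaction asymptotics of the free energy density of the Ising chain with disordered centered external field, arXiv:2403.19626.

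\bibitem{DS01} K. R. Davidson and S. J. Szarek, Local operator theory, random matrices and Banach spaces, in \textit{Handbook of the Geometry of Banach Spaces}, Vol. I, North-Holland, 2001, 317--366.

\bibitem{FV10} P. Friz and N. Victoir, \textit{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{Gbur23} M. A. Gb\'ur, Tail asymptotics of the signature of various stochastic processes and its connection to the quadratic variation, arXiv:2311.13071.

\bibitem{GG22} G. Giacomin and R. L. Greenblatt, Lyapunov exponent for products of random Ising transfer matrices: the balanced disorder case, \textit{ALEA} 19 (2022), 701--728.

\bibitem{HL10} B. Hambly and T. Lyons, Uniqueness for the signature of a path of bounded variation and the reduced path group, \textit{Ann. of Math.} 171 (2010), 109--167.

\bibitem{LT91} M. Ledoux and M. Talagrand, \textit{Probability in Banach Spaces}, Springer, 1991.

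\bibitem{Levin96} B. Ya. Levin, \textit{Lectures on Entire Functions}, American Mathematical Society, 1996.

\bibitem{LG26} N. Li and X. Gao, Exact signature tail asymptotics for pure rough paths, arXiv:2606.30055.

\bibitem{LM13} R. M. {\L}ochowski and P. Mi{\l}o\'s, On truncated variation, upward truncated variation and downward truncated variation for diffusions, \textit{Stochastic Process. Appl.} 123 (2013), 446--474.

\bibitem{Lyons98} T. Lyons, Differential equations driven by rough signals, \textit{Rev. Mat. Iberoam.} 14 (1998), 215--310.

\bibitem{Med26} F. Medwed, Recovering the length of a path from its signature, arXiv:2611.08030.

\bibitem{Milos13} P. Mi{\l}o\'s, Exact representation of truncated variation of Brownian motion, arXiv:1311.2415.

\end{thebibliography}

\end{document}
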